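\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Existence and stability of bound states of bound states in the transverse-field two-leg Ising ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinks in coupled ferromagnetic Ising chains are confined into pairs. Numerical spectra of the two-leg ladder suggest that two such pairs can in turn bind above their scattering continuum. We prove that these bound states of bound states exist in two regimes. At weak transverse field we treat the full ladder Hamiltonian, with error bounds uniform in its length. We obtain the dispersion and spectral weight of a bound state of two interchain bound states and of a two-meson bound state. Both are exactly stable, the second because of a hidden O(2) symmetry. For weakly coupled chains we treat the kink-conserving Hamiltonian at an arbitrary ratio of the field $h$ to the interchain coupling $\lambda$. At small momentum $q$, a level splits off the top of the continuum by $h^2q^4/(32\lambda)$ for interchain bound states and by half that amount for mesons. This law holds for all but countably many ratios. The level is a true bound state below an explicit ratio, and otherwise its width is at most of order $q^6$.
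\end{abstract}
\maketitle

\section{Introduction}

Confinement of fractional excitations has become a common theme of quantum magnetism and quantum simulation. In the ordered Ising chain, a longitudinal field \cite{McCoyWu} or the coupling to neighboring chains produces a linear potential between kinks, and a discrete series of mesons replaces the two-kink continuum. These levels have been resolved in CoNb$_2$O$_6$ \cite{Coldea,Morris}, and they govern the dynamics after a quench \cite{Kormos}. The two-kink problem is well understood \cite{Fogedby,Rutkevich}. The forces between mesons, which pose a four-body problem, are much less so.

Ramos, Lencs\'es, Xavier, and Pereira \cite{Ramos} computed dynamical structure factors (DSFs) of the two-leg Ising ladder with the time-dependent density matrix renormalization group. Besides mesons, they identified interchain bound states, made of one kink on each leg. In the spectra of two-spin operators they found peaks above the two-particle continua, which they interpreted as pairs of mesons or of interchain bound states held together by repulsion. The evidence came from one set of couplings at finite frequency resolution. Neither the interaction nor the lifetime was calculated.

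Later studies have addressed parts of this problem. Gao, Jiang, and Wu obtained the two-kink masses of the ladder in the scaling limit \cite{Gao}. For a single chain, Surace and Lerose reduced meson scattering at fixed kink number to an infinite linear system, which they solved by truncation \cite{Surace}. Attractive binding of mesons has been found with long-range couplings \cite{Vovrosh} and in arrays of chains \cite{WuKaul}. The closest work is that of Guha Roy {\it et al.} \cite{GuhaRoy}, who found repulsively bound meson pairs in a $\mathbb Z_2$ gauge theory dual to a single chain. They used simulations and a second-order effective model at strong confinement, with pair production tuned to resonance (see also Ref.~\cite{Borla}). To our knowledge, there is no proof that such states are stable in the full many-body problem, and no formula for their binding energy beyond strong confinement.

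In this work, we provide both for the ladder. At weak field we prove that the two bound states proposed in Ref.~\cite{Ramos} are exact eigenstates and give delta peaks in the DSFs, with weights that remain finite in the thermodynamic limit. For weakly coupled chains we find their binding energy at small momentum without expanding in the ratio of kink hopping to string tension. The repulsion turns out to be exactly at the threshold for binding at zero momentum, whatever that ratio is.

The paper is organized as follows. Section~\ref{model} introduces the model and its symmetries. Section~\ref{field} treats the full Hamiltonian at weak field, and Sec.~\ref{weak} treats weakly coupled chains. Section~\ref{concl} contains our conclusions and the limits of the results.

\section{MODEL AND SYMMETRIES\label{model}}

We consider a periodic ladder with $L$ rungs,
\be
H=-\sum_{j}\sum_{\alpha=1,2}\left(\sigma^x_{\alpha,j}\sigma^x_{\alpha,j+1}+h\,\sigma^z_{\alpha,j}\right)-\lambda\sum_j\sigma^x_{1,j}\sigma^x_{2,j},\label{H}
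\ee
with $h,\lambda>0$. As in Ref.~\cite{Ramos}, $m_n$ labels the mesons and $m_n'$ the interchain bound states. We study the operators $O^{\rm dl}_j=\sigma^z_{1,j}\sigma^z_{2,j}$ and $O^{\rm sl}_j=\sigma^z_{1,j}\sigma^z_{1,j+2}$, which act on different legs (dl) or on the same leg (sl). Their DSFs are
\be
S(q,\omega)=\frac{2\pi}{L}\sum_{l>0}|\langle\Psi_l|O_q|\Psi_0\rangle|^2\,\delta(\omega-E_l+E_0),\qquad O_q=\sum_je^{-iqj}O_j .
\ee
Only states that are even under the global spin flip contribute, and we restrict ourselves to them.

A basis state is then specified by the kink positions and the rung variables $X_j=\sigma^x_{1,j}\sigma^x_{2,j}$. Let $c^\dagger_{\alpha,j}$ create a kink on leg $\alpha$ on the bond between rungs $j-1$ and $j$, and let $Z_j$ reverse $X_j$. A Jordan-Wigner transformation gives
\be
\sigma^z_{\alpha,j}=Z_j\,(c^\dagger_{\alpha,j}-c_{\alpha,j})(c^\dagger_{\alpha,j+1}+c_{\alpha,j+1}),\label{JW}
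\ee
with antiperiodic fermions and the constraint $X_{j-1}X_j=(-1)^{n_{1,j}+n_{2,j}}$. The periodic ladder is the subspace in which the number $N_1$ of kinks on leg 1 is even. It is convenient to keep the states with odd $N_1$ as well, since single interchain bound states live there.

In terms of $c_{\up,\dn}=(c_1\pm ic_2)/\sqrt2$, and up to a constant, $H=H_0+hV$ with
\be
H_0=2N+2\lambda A,\qquad
V=-\sum_{j}\sum_{s=\up,\dn}Z_j\,(c^\dagger_{s,j}-c_{\bar s,j})(c^\dagger_{\bar s,j+1}+c_{s,j+1}).\label{HV}
\ee
Here $\bar s$ is the flavor opposite to $s$, $N$ is the total number of kinks, and $A=\sum_j(1-X_j)/2$ is the total length of the strings of antiparallel rungs.

By Eq.~(\ref{JW}), $H$ is invariant under all real orthogonal transformations of $(c_1,c_2)$. The conserved charge of this O(2) symmetry is $N_\up-N_\dn$, and the reflection $(-1)^{N_1}$ reverses it. Each charged level therefore has one combination with even $N_1$, which is an eigenstate of the periodic ladder. The symmetry is the lattice form of the one familiar from the sine-Gordon description \cite{LeClair} and from dualities of related ladders \cite{Eck,Cao}. It accounts for the degeneracy of leg-odd mesons and interchain bound states found in Ref.~\cite{Gao}.

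We shall work in two sectors. The {\it dl sector} consists of the O(2)-invariant states. The operator $O^{\rm dl}_j$ is invariant, because it is a product of two determinants in the leg index, so it excites only this sector. The {\it sl sector} consists of the states with charge four. The operator $O^{\rm sl}_j$ has a component with that charge.

This already gives a selection rule at all couplings. The particle $m_1'$ is neutral, while $m_2'$ belongs to a doublet with charge $\pm2$. Hence the $m_1'+m_2'$ continuum, which Ref.~\cite{Ramos} associated with a second peak, has no weight in the dl structure factor. Nor can a state in the dl sector decay into it.

\section{WEAK-FIELD SOLUTION\label{field}}

We first fix $\lambda$ and take $h$ small. Let $\gamma=\cos(q/2)$ with $|q|\le\pi$, and define
\be
\begin{array}{c|ccccc}
&E_*&\mu&t&\Delta&\zeta\\ \hline
{\rm dl}&8&-\dfrac{4h^2}{\lambda(2+\lambda)}&\dfrac{h^2}{\lambda}&\dfrac{4}{4-\lambda^2}&1\\[3mm]
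{\rm sl}&8+4\lambda&\dfrac{(\lambda-2)h^2}{\lambda(2+\lambda)}&\dfrac{h^2}{\lambda(2+\lambda)}&1+\dfrac\lambda2&\dfrac18
\end{array}\label{table}
\ee

{\it Result 1.} Fix $\varepsilon>0$ and $\lambda>0$, with $2/\lambda$ not an integer in the dl case. There are positive constants $h_0,L_0,\delta_0,\xi$ such that the following holds for $h<h_0$, $L>L_0$, and every momentum with $\gamma\le|\Delta|-\varepsilon$. Consider the excitation energies of the sector at momentum $q$ with $|\omega-E_*|<\delta_0$. All but one lie within $O(h^3)$ of the two-particle band $|\omega-E_*-2\mu|\le4t\gamma$. The remaining level is nondegenerate within the sector and lies at
\be
\omega_b(q)=E_*+2\mu+2t\left(\Delta+\frac{\gamma^2}{\Delta}\right)+O(h^4+h^2e^{-L/\xi}).\label{wb}
\ee
It contributes $2\pi I(q)\,\delta(\omega-\omega_b)$ to the DSF, where
\be
I(q)=\zeta\left(1-\frac{\gamma^2}{\Delta^2}\right)+O(h+e^{-L/\xi}).\label{weight}
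\ee
All constants, including those in the error terms, depend only on $\lambda$ and $\varepsilon$.

To leading order, the distance of this level from the band is $2t(|\Delta|-\gamma)^2/|\Delta|$. Since $\Delta>1$ for every $\lambda$ in the sl case and for $\lambda<2$ in the dl case, the state then lies above the band at {\it every} momentum. For $\lambda>2$ the interchain bound states attract, and the level lies below the band.

The coefficients in Eq.~(\ref{table}) come from second-order perturbation theory. That alone does not prove the result, because $\|hV\|$ grows with $L$ and the binding energy is only of order $h^2$. We therefore begin by removing the vacuum fluctuations exactly.

\subsection{Ground state}

We adapt the method of Kirkwood and Thomas \cite{KT}, as developed in Refs.~\cite{DK,Yarotsky}. Let $|0\rangle$ be the state with $N=A=0$. Every state can be written as $u|0\rangle$, where $u$ is a polynomial in the $c^\dagger_{s,j}$ and $Z_j$. Polynomials that respect the constraint are even in the fermions and commute with each other. The operator $c_{s,j}$ acts on $u$ as the Grassmann derivative $\partial_{s,j}$, and $X_j$ acts as $u\mapsto u-2u_j$, where $u_j$ is the part of $u$ that contains $Z_j$.

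Let $\|u\|$ be the sum of the moduli of the coefficients of $u$. Then
\be
\|uv\|\le\|u\|\,\|v\|,\qquad\sum_j\|u_j\|=\|Au\|,\qquad\sum_{s,j}\|\partial_{s,j}u\|=\|Nu\|.\label{norms}
\ee
In this section, operator norms refer to this norm.

We seek the ground state in the form $|\Psi_0\rangle=e^C|0\rangle$, with $C$ translation invariant and without a constant term. Conjugation by $e^C$ replaces $\partial$ by $\partial+(\partial C)$, $N$ by $N+(NC)$, and $X_j$ by $e^{-2C_j}X_j$. The Schr\"odinger equation becomes
\begin{align}
H_0C={}&E_0+\lambda\sum_j\left(e^{-2C_j}-1+2C_j\right)\nonumber\\
&+h\sum_{j,s}Z_j\left[(c^\dagger_{s,j}-\partial_{\bar s,j}C)(c^\dagger_{\bar s,j+1}+\partial_{s,j+1}C)-\partial_{\bar s,j}\partial_{s,j+1}C\right].\label{fixed}
\end{align}
Its constant part fixes $E_0$, and the rest is a fixed-point equation for $C$.

Put $\rho=\|H_0C\|/L$. Translation invariance and Eq.~(\ref{norms}) give $\|C_j\|\le\rho/(2\lambda)$ and $\sum_s\|\partial_{s,j}C\|\le\rho/2$. The nonconstant part of the right side of Eq.~(\ref{fixed}), divided by $L$, is therefore majorized term by term by
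\be
f(\rho)=\lambda\left(e^{\rho/\lambda}-1-\rho/\lambda\right)+2|h|(1+\rho/2)^2 .
\ee
For complex $h$ in a disk that depends only on $\lambda$, we have $f(4|h|)\le4|h|$ and $f'(4|h|)\le1/2$. The map is then a contraction on the ball $\rho\le4|h|$. Its fixed point is analytic in $h$, and it is O(2) invariant because the iteration from $C=0$ preserves the symmetry.

The excitation energies are the eigenvalues of $\cL=e^{-C}(H-E_0)e^C=H_0+W$. The same substitutions give
\begin{align}
Wu={}&2\lambda\sum_j(e^{-2C_j}-1)u_j-h\sum_{j,s}Z_j\Big[(c^\dagger_{s,j}-\partial_{\bar s,j}C)\,\partial_{s,j+1}u\nonumber\\
&\qquad+(c^\dagger_{\bar s,j+1}+\partial_{s,j+1}C)\,\partial_{\bar s,j}u-\partial_{\bar s,j}\partial_{s,j+1}u\Big].\label{W}
\end{align}
By Eq.~(\ref{norms}), uniformly in $L$,
\be
\|Wu\|\le2\lambda(e^{\rho/\lambda}-1)\|Au\|+|h|(3+\rho)\|Nu\|=O(h)\,\|H_0u\|.\label{rel}
\ee
If $\cL u=-\omega u$ with $\omega\ge0$, the nonconstant part $u'$ obeys $\|H_0u'\|\le\|Wu'\|$, so $u'=0$ for small $h$. Thus $e^C|0\rangle$ is indeed the unique ground state.

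\subsection{Effective two-body problem}

Let $\cP$ project onto the states of the sector with momentum $q$ and $H_0=E_*$, and let $\bar\cP=1-\cP$.

In the dl sector, $2N+2\lambda A=8$ allows only $N=4$ and $A=0$, since $2/\lambda$ is not an integer and $N=0$ implies $A=0$ or $A=L$. These states contain two domain walls that cut both legs, at a distance $r\ge r_0=1$. In the sl sector, charge four requires at least four singly occupied bonds. Hence $N\ge4$ and $A\ge2$, and $E_*$ is the lowest level. It contains two mesons $Z_jc^\dagger_{\up,j}c^\dagger_{\up,j+1}$ at a distance $r\ge r_0=2$. In both cases we choose $\delta_0$ so that all other levels of $H_0$ in the sector are more than $2\delta_0$ away from $E_*$.

For $|\omega-E_*|<\delta_0$, Eq.~(\ref{rel}) shows that $\omega-\bar\cP\cL\bar\cP$ is invertible by a Neumann series. The eigenvalues in this window are then the zeros of $\det[\omega-F(\omega)]$, with their multiplicities, where
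\be
F(\omega)=\cP\cL\cP+\cP W\bar\cP\,(\omega-\bar\cP\cL\bar\cP)^{-1}\bar\cP W\cP .
\ee
This matrix is analytic in $h$ and $\omega$ and bounded uniformly in $L$. It is even in $h$, because $(-1)^A$ reverses the sign of $V$ and is constant on the range of $\cP$. Cauchy estimates give $F=E_*+O(h^2)$, so every zero has $|\omega-E_*|=O(h^2)$. In that region,
\be
F(\omega)=E_*+M+O(h^4),\qquad M=h^2\,\cP V\frac{\bar\cP}{E_*-H_0}V\cP-h^2E_0^{(2)},\label{F}
\ee
where $h^2E_0^{(2)}$ is the second-order ground-state energy. To check the form of $M$, expand $C=hC^{(1)}+\dots$ and $W=hW^{(1)}+h^2W^{(2)}+\dots$. Then
\[
W^{(1)}=V+[H_0,C^{(1)}],\qquad
\cP W^{(2)}\cP=\cP\left([V,C^{(1)}]-C^{(1)}(H_0-E_*)C^{(1)}-E_0^{(2)}\right)\cP .
\]
Since $\cP V\cP=0$, all terms containing $C^{(1)}$ cancel in $F$.

We now evaluate $M$, writing $\epsilon_1=h^2/(2\lambda)$ and $\epsilon_2=h^2/(4+2\lambda)$.

In the dl sector we use the spin basis. Flipping a spin costs $4+2\lambda$ away from the walls, $2\lambda$ next to one wall, and $2\lambda-4$ between two adjacent walls. A wall has four neighboring spins, so its self-energy is $\mu=4(\epsilon_2-\epsilon_1)$. It moves when both spins of a neighboring rung flip, in either order, with amplitude $-t=-2\epsilon_1$. At $r=1$, two spins of the third kind replace four of the second kind. The contact interaction is therefore
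\be
U=2\left(\frac{h^2}{4-2\lambda}+\epsilon_2\right)-4(\epsilon_2-\epsilon_1)=\frac{8h^2}{\lambda(4-\lambda^2)}=2t\Delta .
\ee

In the sl sector we consider each term $j$ of $V$. If bonds $j$ and $j+1$ are empty, either of two pairs can be created, which contributes $-2\epsilon_2$. If one bond holds an $\up$ kink, that kink can hop or one pair can be created, which contributes $-\epsilon_1-\epsilon_2$. If both hold $\up$ kinks, every process is blocked. Relative to the ground state, the three contributions are $0$, $\epsilon_2-\epsilon_1$, and $2\epsilon_2$. Hence $\mu=4\epsilon_2-2\epsilon_1$. At $r=2$, one blocked term replaces two of the second kind, so $U=2\epsilon_1$.

A meson can move by two kink hops, with amplitude $-\epsilon_1$. It can also move by creating a pair in front and annihilating one behind. That process exchanges two $\up$ fermions and has amplitude $+\epsilon_2$. Thus $t=\epsilon_1-\epsilon_2$, and again $U=2t\Delta$ with the values in Eq.~(\ref{table}).

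In both sectors, for a wavefunction $e^{iq(x+r/2)}\psi(r)$ of particles at $x$ and $x+r$,
\be
(M\psi)(r)=2\mu\,\psi(r)-2t\gamma\,[\psi(r+1)+\psi(r-1)]+2t\Delta\,(\delta_{r,r_0}+\delta_{r,L-r_0})\,\psi(r).\label{M}
\ee
Here $\psi$ vanishes outside $r_0\le r\le L-r_0$, and $\psi(L-r)=e^{iqL/2}\psi(r)$. This is the two-magnon problem of an XXZ chain with anisotropy $\Delta$ \cite{Bethe,Wortis}.

On the half line, $\psi(r)=(-\gamma/\Delta)^{r-r_0}$ is an eigenvector with eigenvalue $2\mu+2t(\Delta+\gamma^2/\Delta)$. Its normalized weight at $r_0$ is $1-\gamma^2/\Delta^2$. On the ring, its symmetrization solves Eq.~(\ref{M}) up to $O(h^2e^{-L/\xi})$. The contact term has rank one on the symmetrized space, so $M$ has no other eigenvalue outside the band.

It remains to control the error in Eq.~(\ref{F}), which is measured in the norm $\sum_r|\psi(r)|$. After folding the interval about $r=L/2$, $M$ is a Hermitian tridiagonal matrix with entries of order $h^2$. At a distance $d\lesssim h^2$ from its spectrum, the Combes-Thomas estimate \cite{CT} bounds the entries of its resolvent by $(2/d)\exp(-{\rm const}\times d\,|r-r'|/h^2)$. The norm of the resolvent is therefore $O(h^2/d^2)$, and $\omega-F(\omega)$ is invertible unless $d=O(h^3)$.

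Next take a circle with radius of order $h^2$ around the isolated eigenvalue, staying a comparable distance from the band. On this circle the resolvent is $O(h^{-2})$. Switching on the $O(h^4)$ remainder cannot move a zero across it, so it encloses exactly one eigenvalue of $\cL$. Inside the circle the resolvent of $M$ has a single simple pole, and the maximum principle bounds it by $O(1/d)$. The eigenvalue is thus shifted by at most $O(h^4)$. This proves Eq.~(\ref{wb}) and the statement about the band.

Finally, up to a term analytic in the window,
\[
(\omega-\cL)^{-1}=[\cP+O(h)]\,[\omega-F(\omega)]^{-1}\,[\cP+O(h)].
\]
Integrating over the circle shows that the spectral projector $\Pi$ of $\cL$ differs by $O(h)$ from the projector $\Pi_M$ onto the isolated eigenvector of $M$.

\subsection{Dynamical structure factors}

For a polynomial $v$, let $\ell(v)=\langle\Psi_0|v|\Psi_0\rangle/\langle\Psi_0|\Psi_0\rangle$. This functional obeys $\ell(\cL v)=0$ and $\ell(1)=1$. Therefore $\ell=\langle0|(1+WH_0^{-1})^{-1}$, with the convention $H_0^{-1}1=0$, and it differs from $\langle0|$ by $O(h)$ in norm.

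Set $u=\Pi\,e^{-C}O_qe^C1$, where in the sl case $\Pi$ includes both charges $\pm4$. Then $\cL u=\omega_bu$ and $\|H_0u\|=O(L)$, and the weight is
\be
I=L^{-1}\ell\left(e^{-C}O_q^\dagger e^Cu\right)=L^{-1}\ell(ou+Du).
\ee
We have split $e^{-C}O_q^\dagger e^C$ into multiplication by a polynomial $o$, with $\|o\|=O(L)$, and a part $D$ containing derivatives, with $\|Dv\|=O(1)\|Nv\|$.

The norm of $ou$ can be of order $L^2$, so we eliminate this term. Let $y=(\cL+\omega_b)^{-1}o$. Equation~(\ref{rel}) gives $\|H_0y\|=O(L)$. Define $\Gamma=\cL(yu)-(\cL y)u-y\cL u$. By Eq.~(\ref{W}), $\Gamma$ consists of $-4\lambda\sum_je^{-2C_j}y_ju_j$ and of terms $hZ_j(\partial y)(\partial u)$ with derivatives on bonds $j$ and $j+1$. Because $y$ has definite momentum, $\|y_j\|$ and $\|\partial_{s,j}y\|$ are $O(1)$, and so $\|\Gamma\|=O(L)$. The identity $\ell(\cL(yu))=0$ reads $\ell(ou)=-\ell(\Gamma)$. Hence
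\be
I=L^{-1}\ell(Du-\Gamma).\label{I2}
\ee

The quantities $H_0u/L$, $H_0y/L$, $\ell$, and the coefficients in $D$ and $\Gamma$ each differ by $O(h)$ from their limits at $h=0$, uniformly in $L$. Equation~(\ref{I2}) also holds in that limit, with $u=\Pi_MO_q1$. It follows that $I=L^{-1}\langle0|O_q^\dagger\Pi_MO_q|0\rangle+O(h)$.

The state $O^{\rm dl}_j|0\rangle$ is a pair of walls at $r=r_0$. The state $O^{\rm sl}_j|0\rangle$ contains the corresponding pair of mesons with probability $1/16$ for each charge $\pm4$. This gives Eq.~(\ref{weight}) and completes the proof of Result 1.

Two remarks connect this result to Ref.~\cite{Ramos}. First, suppose that $2/\lambda=n\ge3$ is an integer, as it is there. The dl level then also contains a meson with $n$ flipped spins. It does not couple to the walls at second order, its two hopping amplitudes cancel, and its shift $(2n+2)\epsilon_2-(2n-2)h^2/(4-2\lambda)$ vanishes. So $M$ gains the eigenvalue $0$. Away from the crossing with this level, the same argument yields Eq.~(\ref{wb}) with $h^3$ in place of $h^4$.

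Second, the local spectral function of $M$ gives the leading-order line shape of the dl continuum,
\be
S(q,\omega)\simeq\frac{\gamma\sin\theta}{t\,(\Delta^2+\gamma^2-2\Delta\gamma\cos\theta)},\qquad\omega=E_*+2\mu+4t\gamma\cos\theta .
\ee
For $q=0$ and $\lambda\to0$ this is $\cot(\theta/2)/(2t)$, which vanishes at the lower threshold and diverges at the upper one. As $q$ increases, the weight moves into the delta peak. Both features resemble the numerical spectra. They arise because $\Delta\to1$ at weak coupling, and we now show that the reason for this is not tied to small $h/\lambda$.

\section{WEAKLY COUPLED CHAINS\label{weak}}

For $h,\lambda\ll1$, first-order degenerate perturbation theory conserves the number of kinks. We consider four kinks at $x_1\le x_2\le x_3\le x_4$ on the infinite ladder. Their Hamiltonian is $8+2\lambda(A_0+K)$, where
\be
K=A-A_0-\tau T,\qquad\tau=\frac{h}{2\lambda},\qquad T=\sum_{s,x}\left(c^\dagger_{s,x+1}c_{s,x}+{\rm H.c.}\right),\label{K}
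\ee
and $A=x_2-x_1+x_4-x_3$. The flavor symmetry is now enlarged to SU(2). The operator $O^{\rm dl}$ creates states of total flavor spin zero. The operator $O^{\rm sl}$ creates states of spin two, for which we may take all kinks to be $\up$. The constant $A_0$ is the minimal string length, $A_0=0$ (dl) or $A_0=2$ (sl). We also set $\beta=2$ (dl) or $\beta=1$ (sl).

Let $\omega_{\rm u}(q)$ be the upper threshold of the lowest continuum, which is $m_1'+m_1'$ (dl) or $m_1+m_1$ (sl).

{\it Result 2.} The following statements hold for the Hamiltonian (\ref{K}) at sufficiently small $q\ne0$, where the range of $q$ depends on $h/\lambda$.

(i) For every $h/\lambda$ outside a countable set, the Schr\"odinger equation has a solution without incoming waves at the energy
\be
\omega_b(q)=\omega_{\rm u}(q)+\frac{\beta h^2}{64\lambda}\,q^4+O(q^6).\label{law}
\ee
Its decay rate $-2\,{\rm Im}\,\omega_b$ is nonnegative and $O(q^6)$.

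(ii) If $h/\lambda<0.92$ (dl) or $h/\lambda<\pi/4$ (sl), this solution is normalizable and $\omega_b$ is a real, isolated eigenvalue. In these ranges, an eigenvalue above the continuum exists at the exceptional ratios too.

\subsection{Scattering channels}

Two kinks with total momentum $P$ have energies $4+2\lambda\nu_n(z)$, where $z=4\tau\cos(P/2)$ and $\nu_1<\nu_2<\dots$ are the eigenvalues of
\be
|x|\,\phi(x)-\frac z2\,[\phi(x+1)+\phi(x-1)]=\nu\,\phi(x).
\ee
Odd $n$ corresponds to even $\phi$ and a flavor singlet, and even $n$ to odd $\phi$ and a triplet. For $x\ge0$, the decaying solution is the Bessel function $J_{x-\nu}(z)$ \cite{Fogedby}. The eigenvalue conditions are $J'_{-\nu}(z)=0$ for even $\phi$ and $J_{-\nu}(z)=0$ for odd $\phi$.

At total momentum $q$, we write a four-kink wavefunction as $e^{iq(x_2+x_3)/2}\psi(r)$ with $r=x_3-x_2$. The vector $\psi(r)$ carries the flavors and the two string lengths. The resulting operator $K(q)$ is block tridiagonal in $r$, and its blocks do not depend on $r$ in the rows $r\ge2$. There its Bloch waves $e^{ikr}$ are products of two-kink states $n$ and $m$ with momenta $q/2\mp k$, as in Ref.~\cite{Surace}. The allowed channels have $n\equiv m \pmod 2$ (dl) or $n$ and $m$ both even (sl). At $q=0$ their energies are
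\be
e_{nm}=\nu_n(z)+\nu_m(z)-A_0,\qquad z=4\tau\cos(k/2).
\ee

At $z=0$, the lowest channel has $e_{nm}=0$ and all others have $e_{nm}\ge1$. For $z>0$, the Hellmann-Feynman theorem gives
\be
z\,\partial_ze_{nm}=e_{nm}-\left(\langle|x|\rangle_n+\langle|x|\rangle_m-A_0\right)<e_{nm},
\ee
so $e_{nm}/z$ is strictly decreasing. The lowest channel, for which $e_{nm}=O(z^2)$, is therefore negative except at its maximum $k=\pi$. Every other channel has at most one zero $z_{nm}$, and this zero is simple. If $z_{nm}<4\tau$, the channel is open at zero energy and has one incoming and one outgoing wave. The number $n_{\rm o}$ of open channels is finite because $\nu_n(z)\ge\nu_n(0)-z$.

We can say when all channels are closed. In the dl case, $e_{nm}=0$ requires $\nu$ and $-\nu$ to obey the same Bessel condition. The Wronskian $-2\sin(\pi\nu)/(\pi z)$ of $J_\nu$ and $J_{-\nu}$ must then vanish. So $\nu$ is an integer, and $z$ is a positive zero of $J_\nu$ or $J_\nu'$. The smallest such number is the first zero of $J_1'$, namely $1.841\ldots$.

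In the sl case, $J_{-1/2}\propto\cos z$ and $J_{-3/2}\propto\cos z+z\sin z$ have no zeros for $0<z<\pi/2$. Since $\nu_2(0)=1$ and $\nu_4(0)=2$, continuity gives $\nu_2>1/2$ and $\nu_4>3/2$ there, and hence $e_{24}>0$. As $4\tau=2h/\lambda$, we have $n_{\rm o}=0$ in the ranges stated in part (ii).

\subsection{Threshold state}

Define the shortest pair $a_x^\dagger$ and the pair $b_x^\dagger$ stretched by one site:
\begin{align}
{\rm dl}:&\quad a^\dagger_x=(-1)^xc^\dagger_{\up,x}c^\dagger_{\dn,x},&&b^\dagger_x=(-1)^x\left(c^\dagger_{\up,x}c^\dagger_{\dn,x+1}+c^\dagger_{\up,x+1}c^\dagger_{\dn,x}\right),\nonumber\\
{\rm sl}:&\quad a^\dagger_x=(-1)^xc^\dagger_{\up,x}c^\dagger_{\up,x+1},&&b^\dagger_x=(-1)^xc^\dagger_{\up,x}c^\dagger_{\up,x+2}.
\end{align}
In both cases $[T,a_x^\dagger]=b_x^\dagger-b_{x-1}^\dagger$, and $b_x^\dagger|0\rangle$ has squared norm $\beta$. It follows that
\be
\Phi=\frac12\Big(\sum_xa_x^\dagger\Big)^2|0\rangle=\sum_{x'\ge x+r_0}a_x^\dagger a_{x'}^\dagger|0\rangle
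\ee
has $T\Phi=0$ and $A\Phi=A_0\Phi$. Thus $K\Phi=0$ for every $\tau$. This is Yang's $\eta$-pairing state \cite{Yang} in the dl case, and a member of the scar tower of Iadecola and Schecter \cite{IS} in the sl case. What matters here is that it is a bounded solution exactly at the top of the lowest continuum.

We call $\tau$ {\it exceptional} if $4\tau$ equals some $z_{nm}$ or if $K(0)$ has a normalizable zero mode. These values form a countable set. Indeed, let $\psi$ and $\psi'$ be zero modes at $\tau\ne\tau'$. Their equations imply $\langle\psi'|(A-A_0)|\psi\rangle=0$, so the vectors $(A-A_0)^{1/2}\psi$ are orthogonal for different $\tau$. They are also nonzero. Otherwise $\psi$ would be a combination of the states $a_x^\dagger a_{x'}^\dagger|0\rangle$ annihilated by $T$, hence a multiple of $\Phi$, which is not normalizable. A separable space contains only countably many nonzero orthogonal vectors.

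We now deform $\Phi$. The lightest two-kink state with momentum $\pi+p$ is analytic in $p$ near zero and is created by
\be
B_p^\dagger=\sum_xe^{ipx}\left[a_x^\dagger+g(p)\,e^{ip/2}\,b_x^\dagger+O(p^2)\right],
\ee
where the remainder contains longer strings. Let $e(p)$ be its eigenvalue under $A-A_0/2-\tau T$. The $b$ and $a$ components of the eigenvalue equation give $g=-2i\tau\sin(p/2)+O(p^3)$ and $e=-2i\beta\tau g\sin(p/2)$. Thus
\be
g(p)=-i\tau p+O(p^3),\qquad e(p)=-\beta\tau^2p^2+O(p^4).
\ee

Set $p_{1,2}=q/2\mp i\kappa$. Let $w_0(q,\kappa)$ be the part of $B^\dagger_{p_1}B^\dagger_{p_2}|0\rangle$ in which the first pair lies strictly to the left of the second. This is a Bloch wave that decays as $e^{-\kappa r}$, with $w_0(0,0)=\Phi$ and energy
\be
E(q,\kappa)=e(p_1)+e(p_2)=E(q,0)+2\beta\tau^2\kappa^2\left[1+O(q^2,\kappa^2)\right].\label{E}
\ee
For small $q$, $E(q,0)$ is the upper threshold of the continuum, because the maximum at $k=\pi$ is nondegenerate and is pinned by the symmetry $k\to-k$. The residual $R(q,\kappa)=[K(q)-E(q,\kappa)]\,w_0$ is supported on $r\le1$. We need two of its properties.

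First, $R(q,0)=O(q^2)$. Every product $a_x^\dagger a_{x'}^\dagger$ or $a_x^\dagger b_{x'}^\dagger$ in which the two pairs touch or overlap vanishes by the exclusion principle. Therefore $w_0(q,0)=\frac12(B_{q/2}^\dagger)^2|0\rangle+O(q^2)$. In this unrestricted product, the quadratic operator $T$ acts on each factor separately. The string length $A$ is additive except when the strings overlap, and such terms are $O(q^2)$.

Second, we need $\langle\Phi|R\rangle$, which is the amplitude in $R$ of the contact state $a_x^\dagger a^\dagger_{x+r_0}|0\rangle$. Two terms of the bulk equation are missing for this state. They come from the left pair stretched to the right ($b_x^\dagger$) and from the right pair stretched to the left ($b^\dagger_{x+r_0-1}$). The corresponding matrix elements of $T$ are $\beta$ and $-\beta$. Up to a factor $1+O(q,\kappa)$,
\be
\langle\Phi|R\rangle=\beta\tau\left[g(p_1)e^{ip_1/2}-g(p_2)e^{-ip_2/2}\right]
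=\beta\tau^2\left(\frac{q^2}{4}-2\kappa\right)+O(q^3,q\kappa,\kappa^2).\label{contact}
\ee
The zero of this expression, $\kappa\simeq q^2/8$, does not depend on $\tau$.

\subsection{Bound states and resonances}

We must still correct $w_0$ so that all other components of $R$ cancel. Let $\tau$ be nonexceptional. Let $\mathcal H_\delta$ be the space of vectors with $e^{\delta r}\psi$ square summable, and let $\mathcal D_\delta=(1+A)^{-1}\mathcal H_\delta$.

Since $T$ is bounded, $K(0)(1+A)^{-1}$ is a half-line block Toeplitz operator with an analytic symbol of the form identity plus compact. The layer $r=0$ adds only an identity block and compact terms. We use the index theorem for such operators \cite{GK,GS}. They are Fredholm on $\mathcal H_\delta$ exactly when the symbol is invertible on the line ${\rm Im}\,k=\delta$. As $\delta$ increases, the index drops by the number of zeros of the symbol that are crossed, counted with multiplicity. The case of compact blocks follows from the matrix case by finite-rank approximation.

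On the real line there are $2n_{\rm o}+2$ zeros: a double zero at $k=\pi$ and two simple zeros for each open channel. Choose $\delta>0$ so small that there are no others with $|{\rm Im}\,k|\le\delta$. Because $K(0)$ is self-adjoint, the indices for $\delta$ and $-\delta$ are opposite. Therefore $K(0):\mathcal D_\delta\to\mathcal H_\delta$ has index $-(n_{\rm o}+1)$.

For each open channel $c$, let $w_c$ be the outgoing Bloch wave at momentum $q$ and energy $E(q,\kappa)$, restricted to $r\ge1$. It is analytic in $q$ and $\kappa$ because the zero is simple. We solve
\be
[K(q)-E(q,\kappa)]\Big(w_0(q,\kappa)+\sum_{c=1}^{n_{\rm o}}s_cw_c+\chi\Big)=0\label{ift}
\ee
for the unknowns $\kappa,s_c\in\mathbb C$ and $\chi\in\mathcal D_\delta$. The left side is an analytic map into $\mathcal H_\delta$, and it vanishes when $q$ and all unknowns are zero. Its linearization at that point is
\be
(\kappa,s,\chi)\mapsto K(0)\Big(\kappa\,\partial_\kappa w_0+\sum_cs_cw_c+\chi\Big).\label{lin}
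\ee
This map has index zero, since we have added $n_{\rm o}+1$ scalar unknowns.

It is also injective. Suppose that the right side of Eq.~(\ref{lin}) vanishes, and take its overlap with $\Phi$. The term with $\chi$ drops out because $K(0)\Phi=0$ and $\chi$ decays exponentially. The term with $w_c$ equals a boundary term at an arbitrary cutoff $r$. That boundary term is proportional to $e^{i(k_c-\pi)r}$ and independent of $r$, so it is zero. By Eq.~(\ref{contact}) we are left with $-2\beta\tau^2\kappa=0$.

The remaining solution carries no probability current. At large $r$ its current is $\sum_cv_c|s_c|^2$, with all group velocities $v_c>0$, so $s=0$. Then $\chi$ is a normalizable zero mode, and it vanishes because $\tau$ is nonexceptional.

The linearization is thus invertible, and the implicit function theorem gives a locally unique solution of Eq.~(\ref{ift}), analytic in $q$. Since $R(q,0)=O(q^2)$, all unknowns are $O(q^2)$. The overlap of Eq.~(\ref{ift}) with $\Phi$ now gives $\kappa=q^2/8+O(q^3)$. Spatial reflection maps the solution at $q$ to a solution at $-q$ with the same $\kappa$, so uniqueness makes $\kappa(q)$ even:
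\be
\kappa(q)=\frac{q^2}{8}+O(q^4).
\ee
Inserting this into Eq.~(\ref{E}) and multiplying by $2\lambda$ yields Eq.~(\ref{law}).

Any imaginary part of $\omega_b$ belongs to the $O(q^6)$ term. It cannot be positive, because all the waves would then decay and $K(q)$ would have a complex eigenvalue. This proves part (i). If $n_{\rm o}=0$, the solution is normalizable since ${\rm Re}\,\kappa>0$. Its energy is then real and lies in the gap above the continuum.

Finally, consider any $\tau$ in the ranges of part (ii), exceptional or not. The Fredholm criterion above shows that, for small $q$, the essential spectrum has a gap $(E_-,E_+)$, where $E_-=E(q,0)$ and $E_+>0$ is fixed. We use $w=w_0(q,q^2/8)$ as a trial state, with energy $E=E(q,q^2/8)$.

Its squared norm is of order $q^{-2}$, and its residual $R$ has norm $O(q^2)$. Moreover $\langle w|R\rangle=O(q^3)$, by Eq.~(\ref{contact}) and because $w=\Phi+O(q)$ on $r\le1$. Hence
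\be
\langle w|(K-E_-)(K-E_+)|w\rangle=\|R\|^2+(2E-E_--E_+)\langle w|R\rangle-(E-E_-)(E_+-E)\|w\|^2 .
\ee
The first two terms are $O(q^3)$, while the last is negative and of order $q^2$. As in the Temple-Kato argument \cite{Kato}, a negative value forces $K(q)$ to have spectrum inside the gap, and this can only be an eigenvalue. This completes the proof of Result 2.

The two results agree where they overlap. For $\lambda\to0$, Eq.~(\ref{table}) gives $\Delta\to1$ and $t\simeq\beta h^2/(2\lambda)$. The binding energy from Eq.~(\ref{wb}) becomes $2t(1-\gamma)^2\simeq tq^4/32$, which is Eq.~(\ref{law}).

\section{Conclusions\label{concl}}

We have established the bound states of bound states of the two-leg Ising ladder in two regimes. At weak field they are exact eigenstates of the full Hamiltonian. Their dispersions and spectral weights are given by Eqs.~(\ref{wb}) and (\ref{weight}), uniformly in the length of the ladder. The two-meson state is stable even though neutral continua lie below it, because it carries O(2) charge four.

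For weakly coupled chains, an exact eigenstate at the top of the continuum places the repulsion on the threshold of binding at $q=0$. Any small momentum then splits off a level, by an amount that takes the same form at strong and weak confinement. When other channels are open, the ratio of its width to its binding energy is $O(q^2)$. This gives a mechanism for the peak that was seen in Ref.~\cite{Ramos} to emerge from the upper threshold as the momentum increases.

Our results do not cover the point $h=0.5$, $\lambda=0.1$ of that work, apart from the selection rule of Sec.~\ref{model}. Result 1 requires $h$ to be small at fixed $\lambda$. Result 2 allows ratios $h/\lambda$ as large as the one used there, but it concerns small momenta and the leading-order Hamiltonian (\ref{K}). The comparison with the numerical line shapes is therefore qualitative.

Finally, the counting in Sec.~\ref{field} applies to any number of walls and gives an XXZ chain with the same anisotropy. For $\lambda<2$, its string solutions suggest bound states of $n$ interchain bound states for every $n$. A proof would require a separation of these levels from their continua that is uniform in $L$, which we leave for future work.

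\end{document}
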